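\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\vol}{\mathbf{vol}}
\newcommand{\Hess}{\mathbf{Hess}\,}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\ent}{\mathscr{H}_U}
\newcommand{\fish}{\mathscr{I}_U}
\newcommand{\cost}{\mathcal{T}^{\sigma}_U}
\newcommand{\otgrad}{\nabla^{\mathcal{W}}}
\newcommand{\lc}{\overline{\nabla}}

\begin{document}
\title[Short proofs for Schr\"odinger bridges]{Short proofs of the second order equation and the entropy bound for Schr\"odinger bridges}
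\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conforti proved that the acceleration of a Schr\"odinger bridge in Wasserstein space is a multiple of the gradient of the Fisher information. He also proved that a bound for the entropy along bridges is equivalent to the Bakry--\'Emery condition. We give short, self-contained proofs of both theorems. The first is reduced to the product rule, a Laplace transform and dominated convergence. In the second, the bound is obtained without approximating the marginals, and the curvature condition is recovered from explicit bridges, with no use of optimal transport.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Among all laws on path space with two given end marginals, the \emph{Schr\"odinger bridge} is the closest in relative entropy to a stationary diffusion. The survey \cite{Leo14} describes its history and its links with optimal transport. The main theorem of Conforti's article \cite{Con} says that the marginal flow of a bridge obeys Newton's law in Wasserstein space. Its main application is an entropy bound which characterizes lower bounds on the curvature. Our purpose is to prove both statements in full, with as little machinery as possible.

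The two proofs use the same coordinates. The density of the bridge at time $t$ is the product of a forward and a backward solution of the heat equation, which we write as $Re^{-S}$ and $Re^{S}$. Newton's law is the part of the heat equation that is even in the phase $S$. The curvature appears when the amplitude $R$ is kept fixed and the phase is made large.

We take for granted the basic properties of the heat kernel, the formulas of Mehler and Bochner, and Schauder's fixed point theorem. No result of \cite{Con} is used.

\subsection*{Organization of the paper}
The rest of this section contains the statements and a comparison with earlier proofs. Section \ref{sec:2} lists the definitions, and Section \ref{sec:3} gives the proofs. Two standard lemmas are proved in the Appendix.

\subsection{The Schr\"odinger problem}
Let $M$ be a complete connected Riemannian manifold without boundary, $U$ a smooth function on $M$, and $\sigma>0$. Put
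\[
\m=e^{-2U}\vol,\qquad \Delta_U=\Delta-2\nabla U\cdot\nabla,\qquad \scrL=\tfrac{\sigma}{2}\Delta_U .
\]
We assume that the diffusion generated by $\scrL$ does not explode. We write $P_t$ for its semigroup, $p_t(x,y)$ for its smooth, positive and symmetric kernel with respect to $\m$, and $\bP$ for the law of the process $(X_t)_{0\le t\le1}$ with initial measure $\m$. With $\scrH(\cdot|\cdot)$ the relative entropy, set
\[
\ent(\mu)=\scrH(\mu|\m),\qquad \fish(\mu)=\int_M\Big|\nabla\log\frac{d\mu}{d\m}\Big|^2d\mu .
\]
The bridge $\hat\bQ$ between $\mu$ and $\nu$ minimizes $\scrH(\bQ|\bP)$ over the probabilities $\bQ$ under which $X_0\sim\mu$ and $X_1\sim\nu$. The minimum is the \emph{entropic cost} $\cost(\mu,\nu)$, and the law of $X_t$ under $\hat\bQ$ is denoted by $\mu_t$.

\begin{assumptions}\label{ass}
The entropies $\ent(\mu)$ and $\ent(\nu)$ are finite, and either
\begin{enumerate}[(A)]
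\item $M$ is compact, or
\item $M=\R^d$, $U(x)=\frac\alpha2|x|^2$ with $\alpha>0$, and $\mu,\nu$ have compact support.
\end{enumerate}
\end{assumptions}
In case (B), \cite{Con} also asks for bounded densities, which we do not need. Under these assumptions Lemma \ref{lm:fg} provides nonnegative functions $f,g\in L^1(\m)$, vanishing outside a compact set, such that
\begin{equation}\label{eq:fg}
\hat\bQ=f(X_0)g(X_1)\,\bP .
\end{equation}
The Markov property and reversibility then give
\begin{equation}\label{eq:mut}
\mu_t=f_tg_t\,\m,\qquad f_t=P_tf,\qquad g_t=P_{1-t}g .
\end{equation}
For $0<t<1$ these functions are smooth and positive, and they satisfy $\partial_tf_t=\scrL f_t$ and $\partial_tg_t=-\scrL g_t$.

\subsection{The second order equation}
The terms in the next statement are defined in Section \ref{sec:2}.

\begin{theorem}[{\cite[Th.~1.2]{Con}}]\label{thm:newton}
Under Assumptions \ref{ass}, the curve $(\mu_t)$ is regular, its velocity field $(v_t)$ is absolutely continuous, and
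\begin{equation}\label{eq:newton}
\frac{\mathbf D}{dt}v_t=\frac{\sigma^2}{8}\,\otgrad\fish(\mu_t)\qquad\text{for every }0<t<1 .
\end{equation}
\end{theorem}

For $\mu=R^2\m=\rho\,\vol$, the gradient on the right is the vector field
\begin{equation}\label{eq:grad}
\otgrad\fish(\mu)=-4\nabla\frac{\Delta_UR}{R}
=\nabla\Big(-|\nabla\log\rho|^2-2\Delta\log\rho+4|\nabla U|^2-4\Delta U\Big).
\end{equation}
The first equality is proved in Lemma \ref{lm:grad}. Substituting $R=e^U\sqrt\rho$ gives the second expression, which is the one used in \cite{Con}. The proof of Theorem \ref{thm:newton} also yields the following variant, in which the bounds are assumed and $\otgrad\fish$ stands for the field \eqref{eq:grad}.

\begin{theorem}[{\cite[Th.~1.3]{Con}}]\label{thm:cond}
Let $M$ and $U$ be general. Suppose that \eqref{eq:fg} holds, that each $\mu_t$ has a finite second moment, and that
\[
|\otgrad\fish(\mu_t)|_{L^2_{\mu_t}},\qquad |\nabla\log(g_t/f_t)|_{L^2_{\mu_t}},\qquad \sup_M|\Hess\log(g_t/f_t)|
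\]
are locally bounded in $t\in(0,1)$. Then $(\mu_t)$ is regular, $(v_t)$ is absolutely continuous, and \eqref{eq:newton} holds. Here the limit defining $\frac{\mathbf D}{dt}v_t$ exists pointwise on $M$ for every $t$, and in $L^2_{\mu_t}$ for almost every $t$, as the definition requires.
\end{theorem}

The algebra behind \eqref{eq:newton} is classical. Amplitude and phase go back to Madelung \cite{Mad}, and their real version was used by Zambrini \cite{Zam}; see \cite{vR,LL} for the Wasserstein point of view. Variational derivations, presented as formal by their authors, are in \cite{CP} and, for general functionals, in \cite{GLR}. The work in Theorem \ref{thm:newton} is to show that the identity holds in the sense of Gigli's calculus \cite{Gig}.

In \cite{Con} this is done by estimating derivatives through Hermite polynomials, bounding the speed and the acceleration in separate lemmas, and applying a general criterion for absolute continuity. We replace these steps with one observation: in case (B), $f_t$ is a Gaussian times the Laplace transform of a compactly supported measure. This factorization was used in \cite{BGMZ} to bound the Hessian of a log-density. Here it shows that both the velocity and the force grow at most linearly, so that dominated convergence finishes the proof.

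\subsection{The entropy bound}
For $\lambda\in\R$ put $\theta(t)=(1-e^{-\sigma\lambda t})/(1-e^{-\sigma\lambda})$, with $\theta(t)=t$ if $\lambda=0$. For $\lambda\neq0$,
\[
\theta(t)+\theta(1-t)-1=\frac{\cosh(\frac{\sigma\lambda}2)-\cosh(\sigma\lambda(t-\frac12))}{\sinh(\frac{\sigma\lambda}2)} .
\]

\begin{theorem}[{\cite[Th.~1.4]{Con}}]\label{thm:ent}
For compact $M$ and $\lambda\in\R$, the following two properties are equivalent.
\begin{enumerate}[(i)]
\item $\Ric+2\,\Hess U\ge\lambda$ everywhere on $M$.
\item For all $\sigma>0$, all $\mu,\nu$ of finite entropy and all $t\in[0,1]$,
\begin{equation}\label{eq:bound}
\ent(\mu_t)\le\theta(1-t)\ent(\mu)+\theta(t)\ent(\nu)-\big(\theta(t)+\theta(1-t)-1\big)\cost(\mu,\nu).
\end{equation}
\end{enumerate}
\end{theorem}

For (i)$\Rightarrow$(ii) we split the entropy in two and differentiate twice. This is the method of L\'eonard \cite{Leo13} and of the second proof in \cite{Con}, and it descends from \cite{BE}. We dispense with the approximation of the marginals by applying Jensen's inequality at the endpoints.

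The larger saving is in (ii)$\Rightarrow$(i). The proof in \cite{Con} invokes the convergence of bridges to Wasserstein geodesics and of the rescaled cost to $\frac12W_2^2$ \cite{GT}, followed by the theorem of von Renesse and Sturm \cite{vRS}. We need none of these results. When (i) fails, we write down smooth $f$ and $g$ for which \eqref{eq:bound} fails at every $t\in(0,1)$. We have not found this argument in the literature, although a similar scaling of the velocity appears in the finite dimensional model of \cite[Sec.~2]{GLR}.

\section{The Riemannian structure of optimal transport}\label{sec:2}
The definitions are those of \cite{AG,Gig}, localized in time as in \cite{Con}. All measures in this section have finite second moment, $\lc$ is the Levi-Civita connection of $M$, and $J$ denotes an arbitrary compact subinterval of $(0,1)$.

\subsection{Velocity fields and regular curves}
The \emph{tangent space} $\bT_\mu$ is the closure in $L^2_\mu$ of $\{\nabla\varphi:\varphi\in C_c^\infty(M)\}$. Let $(\mu_t)$ be absolutely continuous for $W_2$ on every $J$. Its \emph{velocity field} is the solution of the continuity equation
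\[
\partial_t\mu_t+\nabla\cdot(\mu_tv_t)=0
\]
with $v_t\in\bT_{\mu_t}$. The curve is \emph{regular} if $|v_t|^2_{L^2_{\mu_t}}$ and $\sup_M|\lc v_t|$ are integrable on every $J$.

\subsection{Covariant derivative}
For a regular curve, let $s\mapsto T^t_s(x)$ be the integral curve of $(v_s)$ which is at $x$ at time $t$. Given a vector field $u$, let $\tau^t_su(x)$ be the parallel transport of $u(T^t_s(x))$ back to $x$ along this curve. A family $(u_s)$ is \emph{absolutely continuous} if $s\mapsto\tau^t_su_s\in L^2_{\mu_t}$ is absolutely continuous on every $J$, for every $t\in(0,1)$. The derivative of this map at $s=t$, projected onto $\bT_{\mu_t}$, is the \emph{covariant derivative} $\frac{\mathbf D}{dt}u_t$. In general it is defined only for almost every $t$.

\subsection{Gradient of a functional}
For $\varphi\in C_c^\infty(M)$, the geodesic leaving $\mu$ with velocity $\nabla\varphi$ is $\mu^\varphi_h=\exp(h\nabla\varphi)_\#\mu$, for small $h$. The \emph{gradient} $\otgrad\mathscr F(\mu)$ is the element $w\in\bT_\mu$ such that
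\[
\frac{d}{dh}\mathscr F(\mu^\varphi_h)\Big|_{h=0}=\int_Mw\cdot\nabla\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(M).
\]

\section{Proofs of the results}\label{sec:3}

\subsection{Proof of Theorems \ref{thm:newton} and \ref{thm:cond}}
For $0<t<1$ define
\[
R=\sqrt{f_tg_t},\qquad S=\frac12\log\frac{g_t}{f_t},\qquad v_t=\sigma\nabla S,\qquad w_t=-\frac{\sigma^2}{2}\nabla\frac{\Delta_UR}{R}.
\]
Thus $f_t=Re^{-S}$, $g_t=Re^S$ and $\mu_t=R^2\m$. The first lemma contains the algebra, and the second contains the only estimate.

\begin{lemma}\label{lm:alg}
On $(0,1)\times M$ we have $\partial_t\mu_t+\nabla\cdot(\mu_tv_t)=0$ and $\partial_tv_t+\lc_{v_t}v_t=w_t$.
\end{lemma}
\begin{proof}
By the product rule,
\[
\frac{\Delta_U(Re^{\pm S})}{Re^{\pm S}}=E\pm O,\qquad E=\frac{\Delta_UR}{R}+|\nabla S|^2,\quad O=\Delta_US+\nabla\log R^2\cdot\nabla S .
\]
The two heat equations therefore read $\partial_t\log g_t=-\frac\sigma2(E+O)$ and $\partial_t\log f_t=\frac\sigma2(E-O)$. Their sum is $\partial_t\log R^2=-\sigma O$. This is the continuity equation, because $\nabla\cdot(\mu_t\nabla S)=O\mu_t$. Half their difference is $\partial_tS=-\frac\sigma2E$. Hence
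\[
\partial_tv_t+\lc_{v_t}v_t=\nabla\Big(\sigma\,\partial_tS+\frac{\sigma^2}2|\nabla S|^2\Big)=w_t .\qedhere
\]
\end{proof}

Fix $o\in M$, with $o=0$ in case (B), and put $\langle x\rangle=1+d(o,x)$.

\begin{lemma}\label{lm:est}
Under Assumptions \ref{ass}, for every $J$ there is a constant $C$ such that, on $J\times M$,
\[
R+|\lc v_t|\le C,\qquad |\nabla\log R|+|v_t|+|w_t|\le C\langle x\rangle .
\]
\end{lemma}
\begin{proof}
In case (A) these are continuous functions on a compact set. In case (B), put $r=e^{-\sigma\alpha t}$ and $\kappa=2\alpha r/(1-r^2)$. Mehler's formula states that
\[
p_t(x,y)=c_t\exp\big(\kappa\,x\cdot y-\tfrac{r\kappa}2(|x|^2+|y|^2)\big)
\]
with $c_t>0$ continuous in $t$. It follows that
\[
f_t(x)=e^{-r\kappa|x|^2/2}F(\kappa x),\qquad F(z)=\int e^{z\cdot y}\,\eta_t(dy),\qquad \eta_t=c_te^{-r\kappa|y|^2/2}f\,\m .
\]
The finite measure $\eta_t$ is carried by a fixed ball $\{|y|\le b\}$. So $F(z)\le F(0)e^{b|z|}$, which bounds $f_t$, and $|\partial^\beta F|\le b^{|\beta|}F$ for every multi-index $\beta$. Each derivative of $\log F$ of positive order is a polynomial in the ratios $\partial^\beta F/F$, and is therefore bounded.

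Consequently, uniformly in $t\in J$, the first derivatives of $\log f_t$ are $O(\langle x\rangle)$, and its second and third derivatives are bounded. The same holds for $\log g_t$, hence for $S$ and for $\ell=\log R$. Finally,
\[
\Delta_UR/R=\Delta\ell+|\nabla\ell|^2-2\alpha\,x\cdot\nabla\ell ,
\]
and the gradient of each term on the right is $O(\langle x\rangle)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
Fix $J$ and let $r,s,t\in J$. By Lemma \ref{lm:est} we have $\mu_t\le C^2\m$, and $\int\langle x\rangle^2d\m$ is finite. So $\mu_t$ has finite second moment and finite Fisher information, and the gradients $v_t$ and $w_t$ are bounded in $L^2_{\mu_t}$. By Lemma \ref{lm:grad}, both are tangent and $w_t=\frac{\sigma^2}8\otgrad\fish(\mu_t)$.

Since $v$ is smooth and grows at most linearly, its flow $T^t_s$ is globally defined. The continuity equation and Liouville's formula give $(T^t_s)_\#\mu_t=\mu_s$. For $r<s$, the coupling $(T^t_r,T^t_s)$ shows that
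\[
W_2(\mu_r,\mu_s)\le\int_r^s|v_u|_{L^2_{\mu_u}}du .
\]
Thus $(\mu_t)$ is absolutely continuous with velocity field $(v_t)$. It is regular because $|\lc v_t|\le C$.

Along each trajectory, the second identity of Lemma \ref{lm:alg} says that
\begin{equation}\label{eq:traj}
\partial_s\big(\tau^t_sv_s(x)\big)=\tau^t_sw_s(x).
\end{equation}
Gr\"onwall's lemma gives $\langle T^t_s(x)\rangle\le e^C\langle x\rangle$. The right side of \eqref{eq:traj} is therefore continuous in $s$ and bounded by $Ce^C\langle x\rangle$, which belongs to $L^2_{\mu_t}$. By dominated convergence, $s\mapsto\tau^t_sv_s$ is a $C^1$ curve in $L^2_{\mu_t}$. Its derivative at $s=t$ is $w_t$, which is already tangent. This proves \eqref{eq:newton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
The function $g_t\ge P_{1-t}(g\wedge1)$ is locally bounded away from zero and $\int f_tg_t\,d\m=1$, so $f_t$ is locally integrable on $(0,1)\times M$. As the increasing limit of $P_t(f\wedge n)$, it is a weak solution of the heat equation, and hence a smooth one. The same goes for $g_t$, so Lemma \ref{lm:alg} applies.

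By hypothesis, $v_t$ and $w_t$ are bounded in $L^2_{\mu_t}$ on $J$, so they are tangent. Also $\lc v_t$ is bounded, so $v_t$ grows at most linearly. Regularity and \eqref{eq:traj} now follow as above.

The map $\tau^t_s$ is an isometry from $L^2_{\mu_s}$ to $L^2_{\mu_t}$. Hence \eqref{eq:traj} makes $s\mapsto\tau^t_sv_s$ a Lipschitz curve in $L^2_{\mu_t}$ on $J$. It is differentiable at almost every $s$, and its derivative must agree with the pointwise one. Since $\tau^t_{s'}=\tau^t_s\tau^s_{s'}$, we get $\frac{\mathbf D}{ds}v_s=w_s$ at every such $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ent}}
Let $M$ be compact. Define
\[
h_f(t)=\int_M\log f_t\,d\mu_t,\qquad h_g(t)=\int_M\log g_{1-t}\,d\mu_{1-t}.
\]
Exchanging $f$ and $g$ reverses time and exchanges $h_f$ and $h_g$, so every statement about $h_f$ has a counterpart for $h_g$. By \eqref{eq:mut} and Lemma \ref{lm:fg},
\[
\ent(\mu_t)=h_f(t)+h_g(1-t),\qquad \cost(\mu,\nu)=h_f(0)+h_g(0).
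\]
Substituting, we find that the right side of \eqref{eq:bound} minus its left side equals
\begin{equation}\label{eq:gap}
\delta_f(t)+\delta_g(1-t),\qquad\text{where}\quad \delta_f(t)=(1-\theta(t))h_f(0)+\theta(t)h_f(1)-h_f(t)
\end{equation}
and $\delta_g$ is defined in the same way from $h_g$. Now $\theta$ increases from $0$ to $1$, and $\delta_f$ is the height of the chord above the graph of $h_f$, drawn as a function of $\theta$. Both implications thus depend on the sign of $d^2h_f/d\theta^2$. We express it through the quadratic form
\[
K(u)=|\Hess u|^2_{\mathrm{HS}}+(\Ric+2\,\Hess U)(\nabla u,\nabla u)-\lambda|\nabla u|^2 .
\]

\begin{lemma}\label{lm:second}
For $0<t<1$,
\[
\theta'(t)^2\,\frac{d^2h_f}{d\theta^2}=h_f''+\sigma\lambda h_f'=\frac{\sigma^2}2\int_MK(\log f_t)\,d\mu_t .
\]
\end{lemma}
\begin{proof}
The first equality holds because $\theta''=-\sigma\lambda\theta'$. Put $a=\log f_t$ and $D=\partial_t-\scrL-\sigma\nabla a\cdot\nabla$. For smooth $u_t$, the symmetry of $\scrL$ gives
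\[
\frac d{dt}\int u_t\,d\mu_t=\int g_t\,(\partial_t-\scrL)(u_tf_t)\,d\m=\int Du_t\,d\mu_t .
\]
Since $\partial_ta=\scrL a+\frac\sigma2|\nabla a|^2$, we have
\[
Da=-\tfrac\sigma2|\nabla a|^2,\qquad D|\nabla a|^2=2\nabla a\cdot\nabla\scrL a-\scrL|\nabla a|^2=-\sigma\big(K(a)+\lambda|\nabla a|^2\big).
\]
The last equality is Bochner's formula. Taking $u=a$ gives $h_f'=-\frac\sigma2\int|\nabla a|^2d\mu_t$, and taking $u=|\nabla a|^2$ then gives the claim.
\end{proof}

\subsubsection{Proof of (i) $\Rightarrow$ (ii)}
Under (i) we have $K\ge0$, so $h_f$ is a convex function of $\theta$ on the open interval. It remains to look at the endpoints.

As $t\to1$, $f_t\log f_t\to f_1\log f_1$ uniformly and $g_t\to g$ in $L^1(\m)$. Hence $h_f(t)\to h_f(1)$.

For the other endpoint, note that $f\log f\in L^1(\m)$, because $\log f\in L^1(\mu)$ and $g_0$ is bounded away from zero. Jensen's inequality and $P_tg_t=g_0$ give
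\[
h_f(t)=\int(f_t\log f_t)\,g_t\,d\m\le\int P_t(f\log f)\,g_t\,d\m=\int(f\log f)\,g_0\,d\m=h_f(0).
\]
So $h_f$ lies below its chord, that is, $\delta_f\ge0$. Likewise $\delta_g\ge0$, and \eqref{eq:gap} yields \eqref{eq:bound}.\qed

\subsubsection{Proof of (ii) $\Rightarrow$ (i)}
Suppose that $(\Ric+2\,\Hess U)(\xi,\xi)<\lambda$ for a unit vector $\xi$ at some point $x_0$. Choose a smooth function $S$ with $\nabla S(x_0)=\xi$ and $\Hess S(x_0)=0$. Then $K(S)<0$ near $x_0$, so there is a smooth $R>0$ with $\int K(S)R^2d\m<0$. Since $K$ is quadratic,
\[
\int K(\log R\pm NS)\,R^2d\m=N^2\int K(S)\,R^2d\m+O(N),
\]
and this is negative for both signs when $N$ is large. Fix such an $N$, and set
\[
f=Re^{-NS},\qquad g=Re^{NS}.
\]
As $\sigma\to0$, the functions $f_t=e^{\sigma t\Delta_U/2}f$ and $g_t=e^{\sigma(1-t)\Delta_U/2}g$ converge to $f$ and $g$ in $C^2(M)$, uniformly in $t\in[0,1]$. Hence, for small $\sigma$ and all $t\in[0,1]$,
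\[
\int K(\log f_t)\,f_tg_t\,d\m<0,\qquad \int K(\log g_t)\,f_tg_t\,d\m<0 .
\]
Multiply $f$ by the constant that makes $f(X_0)g(X_1)\bP$ a probability; this preserves both signs. The end marginals have smooth positive densities, and by Lemma \ref{lm:fg} this probability is the bridge between them.

The functions $h_f$ and $h_g$ are continuous on $[0,1]$, and by Lemma \ref{lm:second} they are strictly concave in $\theta$. So \eqref{eq:gap} is negative for every $t\in(0,1)$, and (ii) fails.\qed

\section{Appendix}

\subsection{The product form of the bridge}
The next lemma goes back to Fortet \cite{For} and Beurling \cite{Beu}; see also \cite{Leo14}. In our setting a standard compactness argument proves it.

\begin{lemma}\label{lm:fg}
Let Assumptions \ref{ass} hold.
\begin{enumerate}[(a)]
\item Suppose that $\hat\bQ=f(X_0)g(X_1)\bP$ is a probability with end marginals $\mu,\nu$, and that $\log f\in L^1(\mu)$ and $\log g\in L^1(\nu)$. Then $\hat\bQ$ is the unique bridge, and $\cost(\mu,\nu)=\int\log f\,d\mu+\int\log g\,d\nu$.
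\item Such functions $f,g$ exist. They can be taken in $L^1(\m)$ and zero outside a compact set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\bQ\ll\bP$ have end marginals $\mu,\nu$. Then $f(X_0)g(X_1)>0$ holds $\bQ$-almost surely, so $\bQ\ll\hat\bQ$ and
\[
\scrH(\bQ|\bP)=\scrH(\bQ|\hat\bQ)+\int\log f\,d\mu+\int\log g\,d\nu .
\]
The first term is nonnegative and vanishes only for $\bQ=\hat\bQ$.

(b) Let $B=M$ in case (A). In case (B), let $B$ be a closed ball containing both supports. Let $L$ be a Lipschitz constant for $\log p_1$ on $B\times B$. For $\psi\in C(B)$ put
\[
\Phi_\nu\psi=-\log\int p_1(\cdot,y)\,e^{\psi(y)}\,\nu(dy),
\]
and define $\Phi_\mu$ in the same way. These maps are continuous on $C(B)$, and their values are $L$-Lipschitz functions.

The $L$-Lipschitz functions that vanish at a fixed point $y_0\in B$ form a compact convex subset of $C(B)$. The map $\psi\mapsto\Phi_\mu\Phi_\nu\psi-(\Phi_\mu\Phi_\nu\psi)(y_0)$ sends this set continuously into itself, so it has a fixed point $\psi$ by Schauder's theorem. With $\varphi=\Phi_\nu\psi$, this means that $\psi=\Phi_\mu\varphi-c$ for a constant $c$.

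The measure $e^{\varphi(x)+\psi(y)}p_1(x,y)\,\mu(dx)\nu(dy)$ has marginals $\mu$ and $e^{-c}\nu$. Comparing masses gives $c=0$. Since $(X_0,X_1)$ has law $p_1\,\m\otimes\m$ under $\bP$, we may take $f=e^\varphi\,d\mu/d\m$ and $g=e^\psi\,d\nu/d\m$. Their logarithms are integrable because $\varphi,\psi$ are bounded, $\m$ is finite, and the entropies are finite.
\end{proof}

\subsection{Tangent vectors and the gradient of the Fisher information}

\begin{lemma}\label{lm:grad}
Let $\mu=R^2\m$ be a probability, with $R$ smooth and positive.
\begin{enumerate}[(a)]
\item If $u$ is smooth and $\nabla u\in L^2_\mu$, then $\nabla u\in\bT_\mu$.
\item Put $V=-4\Delta_UR/R$. If $\fish(\mu)<\infty$ and $\nabla V\in L^2_\mu$, then $\otgrad\fish(\mu)=\nabla V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $M$ is complete, there are $\chi_n\in C_c^\infty(M)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise and $|\nabla\chi_n|\le n^{-2}$. By dominated convergence, $\nabla\big(n\chi_n\sin(u/n)\big)\to\nabla u$ in $L^2_\mu$.

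(b) Let $\varphi\in C_c^\infty(M)$. For small $h$, the map $\exp(h\nabla\varphi)$ is a diffeomorphism equal to the identity outside the support of $\varphi$. So $\mu^\varphi_h=R_h^2\,\m$, where $R_h$ is smooth in $(h,x)$ and equals $R$ outside that support. We have $\fish(\mu^\varphi_h)=4\int|\nabla R_h|^2d\m$, and $\partial_h\mu^\varphi_h=-\nabla\cdot(\mu\nabla\varphi)$ at $h=0$. Two integrations by parts give, at $h=0$,
\[
\frac d{dh}\fish(\mu^\varphi_h)=-8\int\partial_hR_h\;\Delta_UR\,d\m=\int V\,\partial_h(R_h^2)\,d\m=\int\nabla V\cdot\nabla\varphi\,d\mu .
\]
Finally, $\nabla V$ is tangent by (a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} L.~Ambrosio and N.~Gigli, \emph{A user's guide to optimal transport}, Lecture Notes in Math. 2062, Springer, 2013, 1--155.
\bibitem{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.
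\bibitem{BGMZ} J.-B.~Bardet, N.~Gozlan, F.~Malrieu and P.-A.~Zitt, \emph{Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence}, arXiv:1507.02389.
\bibitem{Beu} A.~Beurling, \emph{An automorphism of product measures}, Ann. of Math. 72 (1960), 189--200.
\bibitem{Con} G.~Conforti, \emph{A second order equation for Schr\"odinger bridges with applications to the hot gas experiment and entropic transportation cost}, Probab. Theory Related Fields 174 (2019), 1--47; arXiv:1704.04821.
\bibitem{CP} G.~Conforti and M.~Pavon, \emph{Extremal flows on Wasserstein space}, arXiv:1712.02257.
\bibitem{For} R.~Fortet, \emph{R\'esolution d'un syst\`eme d'\'equations de M.~Schr\"odinger}, J. Math. Pures Appl. 19 (1940), 83--105.
\bibitem{GLR} I.~Gentil, C.~L\'eonard and L.~Ripani, \emph{Dynamical aspects of generalized Schr\"odinger problem via Otto calculus -- A heuristic point of view}, arXiv:1806.01553.
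\bibitem{Gig} N.~Gigli, \emph{Second order analysis on $(\mathscr P_2(M),W_2)$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem{GT} N.~Gigli and L.~Tamanini, \emph{Second order differentiation formula on compact $RCD^*(K,N)$ spaces}, preprint, 2017.
\bibitem{LL} F.~L\'eger and W.~Li, \emph{Hopf--Cole transformation via generalized Schr\"odinger bridge problem}, arXiv:1901.09051.
\bibitem{Leo13} C.~L\'eonard, \emph{On the convexity of the entropy along entropic interpolations}, arXiv:1310.1274.
\bibitem{Leo14} C.~L\'eonard, \emph{A survey of the Schr\"odinger problem and some of its connections with optimal transport}, Discrete Contin. Dyn. Syst. 34 (2014), 1533--1574.
\bibitem{Mad} E.~Madelung, \emph{Quantentheorie in hydrodynamischer Form}, Z. Phys. 40 (1927), 322--326.
\bibitem{vR} M.-K.~von Renesse, \emph{An optimal transport view of Schr\"odinger's equation}, Canad. Math. Bull. 55 (2012), 858--869.
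\bibitem{vRS} M.-K.~von Renesse and K.-T.~Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005), 923--940.
\bibitem{Zam} J.-C.~Zambrini, \emph{Variational processes and stochastic versions of mechanics}, J. Math. Phys. 27 (1986), 2307--2330.
\end{thebibliography}
\end{document}
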